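\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of Khovanov's categorification of one-half of quantum $\mathfrak{gl}(1|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cc}{{\bf c}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\heading}[1]{\par\vspace{0.2in}\noindent{\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newenvironment{proof}{\par\noindent\emph{Proof:} }{ $\square$\par\medskip}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
We give a short proof, uniform in the weight and valid over any field, that Khovanov's differential graded algebras categorify the integral form of the positive half of quantum $\mf{gl}(1|2)$ as a twisted bialgebra.
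\end{abstract}

\heading{The positive half of quantum $\mf{gl}(1|2)$ and its basic monomials}
Write $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[m]!=[1][2]\cdots[m]$. The positive half $U^+_q$ of quantum $\mf{gl}(1|2)$ is the $\Q(q)$-algebra generated by an odd element $E_1$ and an even element $E_2$, subject to
\begin{equation}\label{eq-U}
E_1^2=0,\qquad [2]E_2E_1E_2=E_1E_2^2+E_2^2E_1 .
\end{equation}
Its integral form $U^+_\Z$ is generated over $\Z[q,q^{-1}]$ by $E_1$ and the elements $E_2^{(m)}=E_2^m/[m]!$. A \emph{sequence} will always be a finite sequence $\ii=i_1\dots i_k$ of ones and twos. We put $E_\ii=E_{i_1}\cdots E_{i_k}$, and say that $\ii$ and $E_\ii$ have weight $(n,m)$ if there are $n$ ones and $m$ twos.

The product on $U_q^+\otimes U_q^+$ is twisted, as in \cite[Section 2]{KS}, by the rule
$$(1\otimes E_i)(E_j\otimes 1)=\lambda_{ij}\,E_j\otimes E_i,\qquad
\lambda_{11}=-1,\quad \lambda_{12}=\lambda_{21}=q,\quad \lambda_{22}=q^{-2}.$$
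The comultiplication is the algebra map with $\Delta(E_i)=E_i\otimes 1+1\otimes E_i$. Expanding the product gives
\begin{equation}\label{eq-Delta}
\Delta(E_\ii)=\sum_S\lambda_S\,E_{\ii'}\otimes E_{\ii''},\qquad
\lambda_S=\prod_{r<s,\ r\notin S,\ s\in S}\lambda_{i_ri_s}.
\end{equation}
Here $S$ runs over the sets of positions in $\ii$, and $\ii'$, $\ii''$ are the subsequences on $S$ and on its complement.

Call a sequence \emph{basic} if all its twos are consecutive and it does not contain $11$. The basic sequences are
$$\emptyset,\quad 1,\quad 2^m,\quad 12^m,\quad 2^m1,\quad 12^m1\qquad (m\ge 1).$$

\begin{lemma}\label{lem-span}
The monomials $E_\bb$, for basic $\bb$, span $U_q^+$ over $\Q(q)$.
\end{lemma}

\begin{proof}
Fix $m\ge 2$ and let $u_k=E_2^kE_1E_2^{m-k}$. By (\ref{eq-U}), $u_{k+1}=[2]u_k-u_{k-1}$ for $0<k<m$, so $u_k=[k]u_1-[k-1]u_0$. The case $k=m$ expresses $u_1$, and hence every $u_k$, through $u_0$ and $u_m$.

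Suppose $\ii$ is not basic. If it contains $11$, then $E_\ii=0$. Otherwise it has two maximal blocks of twos separated by a single one, and $E_\ii$ is a combination of two monomials in which these blocks have merged. Now use induction on the number of blocks.
\end{proof}

Khovanov \cite{Kh} constructed dg algebras $R(n,m)$ and proved that their Grothendieck groups add up to $U^+_\Z$. We will reprove this by lifting Lemma~\ref{lem-span}. Each basic sequence gives a projective dg module. Lemma~\ref{lem-span}, applied to graded dimensions, shows that these modules generate the category of compact objects. A count of degrees shows that their grading shifts form an exceptional collection. Together the two facts give a basis of the Grothendieck group in every weight.

\heading{NilHecke algebras}
We work over an arbitrary field $\Bbbk$. For a graded vector space $V$ put $\gdim V=\sum_j q^j\dim V_j$. Let $V\{j\}$ be $V$ shifted up by $j$. For a Laurent polynomial $f=\sum f_jq^j$ with nonnegative integer coefficients, let $V^f=\bigoplus_jV\{j\}^{\oplus f_j}$. We call this grading the $q$-grading.

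The nilHecke algebra $H_m$ acts faithfully on $\Bbbk[x_1,\dots,x_m]$. It is generated by the multiplications $x_a$, of degree $2$, and the divided differences $\partial_a=(x_a-x_{a+1})^{-1}(1-s_a)$, of degree $-2$. The $\partial_a$ square to zero and satisfy the braid relations, so a reduced word for $u\in S_m$ defines an element $\partial_u$. We need two classical facts, for which see \cite[Sections 2.2, 2.3]{KL}. First, the $\partial_u$ are a basis of $H_m$ as a left $\Bbbk[x_1,\dots,x_m]$-module. Second, if $w_0$ is the longest permutation, then $e_m=\partial_{w_0}x_1^{m-1}x_2^{m-2}\cdots x_{m-1}$ is an idempotent of degree $0$, and
\begin{equation}\label{eq-nil}
H_m\cong P_{(m)}^{[m]!},\qquad\text{where}\quad P_{(m)}=H_me_m\{m(1-m)/2\}.
\end{equation}

\heading{$K_0$ of a dg algebra with an exceptional collection}
Let $A$ be a graded dg $\Bbbk$-algebra. Thus $A$ has a cohomological grading and a $q$-grading, and $d$ has bidegree $(1,0)$. Let $D(A)$ be the derived category of graded left dg modules. As in \cite{Kh}, $K_0(A)$ is the Grothendieck group of the compact objects of $D(A)$, with $q[M]=[M\{1\}]$.

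We use two standard facts about $D(A)$; apply \cite[Sections 4, 5]{Ke} to the dg category with objects $A\{j\}$, $j\in\Z$. First, the compact objects form the thick subcategory generated by the $A\{j\}$, that is, they are obtained from these modules by finitely many shifts, cones and direct summands. Second, if $e$ is an idempotent of bidegree $(0,0)$ with $de=0$, then
\begin{equation}\label{eq-hom}
\Hom_{D(A)}(Ae\{j\}[-i],M)=H^i(eM)_j .
\end{equation}

\begin{lemma}\label{lem-K0}
Let $e_b$, $b\in B$, be finitely many idempotents of bidegree $(0,0)$ in $A$, with $de_b=0$. Assume that
\begin{itemize}
\item[{\rm (a)}] $\gdim e_bAe_c\in\delta_{b,c}+q\Z[[q]]$ for all $b,c\in B$;
\item[{\rm (b)}] in $D(A)$, the module $A$ is a direct summand of a finite direct sum of modules $Ae_b\{j\}$.
\end{itemize}
Then the classes $[Ae_b]$ are a basis of $K_0(A)$ over $\Z[q,q^{-1}]$.
\end{lemma}

Condition (a) makes the $Ae_b\{j\}$ an exceptional collection \cite{Bo}, and (b) makes the collection full, so the lemma is a form of a known principle; compare \cite[Proposition 5.6]{BO} and \cite{Sch}. The closest earlier use is by Elias and Qi \cite[Section 2]{EQ}, who compute $K_0$ of $p$-DG algebras that are Morita equivalent to positively graded ones. Here is a direct argument.

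\medskip
\begin{proof}
Let $M$ be compact. By (b), there is a $J$ such that $M$ lies in the thick subcategory $\mathcal T$ generated by the $Ae_b\{j\}$ with $|j|\le J$. Put
$$h_j(M)=\sum_{b,i}\dim H^i(e_bM)_j .$$
These numbers are finite and vanish for $j\ll0$, since by (a) this holds for the generators of $\mathcal T$. We show that $[M]$ is in the span of the $[Ae_b]$ for all $M\in\mathcal T$, by lexicographic induction on $(h_{-J}(M),\dots,h_J(M))$.

If this vector is zero, then by (\ref{eq-hom}) no object of $\mathcal T$ has a nonzero map to $M$, and so $M=0$. Otherwise choose a nonzero class in some $H^i(e_bM)_j$ with $|j|\le J$. It gives a map $Ae_b\{j\}[-i]\to M$, whose cone $M'$ is in $\mathcal T$. By (a), the source has $h_k=0$ for $k<j$ and $h_j=1$, the latter coming from the class of $e_b$. This class has nonzero image. The long exact sequence gives
$$h_k(M')=h_k(M)\quad (k<j),\qquad h_j(M')=h_j(M)-1 .$$
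Since $[M]=[M']+(-1)^iq^j[Ae_b]$, the induction is complete.

For independence, note that $\chi_b(M)=\sum_{i,j}(-1)^iq^j\dim H^i(e_bM)_j$ defines a $\Z[q,q^{-1}]$-linear map $K_0(A)\to\Z((q))$. By (a), the matrix $(\chi_b(Ae_c))$ has entries in $\Z[[q]]$ and is the identity modulo $q$. It is therefore invertible.
\end{proof}

If $(A,e_b)$ and $(A',e'_c)$ satisfy the hypotheses, so does $(A\otimes A',e_b\otimes e'_c)$. Indeed, graded dimensions multiply, and the functor $\otimes_\Bbbk:D(A)\times D(A')\to D(A\otimes A')$ takes direct summands to direct summands. This functor is exact in each variable. The map it induces on Grothendieck groups takes a basis to a basis, so
\begin{equation}\label{eq-kunneth}
K_0(A)\otimes_{\Z[q,q^{-1}]}K_0(A')\cong K_0(A\otimes A').
\end{equation}

\heading{Khovanov's dg algebras}
We recall the algebra $R(n,m)$ of \cite{Kh}. Its elements are combinations of braid-like diagrams with $n$ odd lines, labelled $1$, and $m$ even lines, labelled $2$. Only even lines carry dots. In a product the left factor is drawn on top.

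The generators are as follows. For each sequence $\ii$ of weight $(n,m)$ there is the diagram $1_\ii$ of vertical lines; these are orthogonal idempotents with sum $1$. For $1\le a\le m$ there is a dot $x_a$ on the $a$-th \emph{even} line from the left. For $1\le r<n+m$ there is a crossing $\psi_r$ of the lines in positions $r$ and $r+1$. We have $x_a1_\ii=1_\ii x_a$ and $\psi_r1_\ii=1_{s_r\ii}\psi_r$. A crossing $\psi_r1_\ii$ is called odd if $i_ri_{r+1}=11$, even if $i_ri_{r+1}=22$, and mixed otherwise. The remaining relations are:

\medskip
1) Dots commute with each other and with crossings, except that the crossing $\psi_r1_\ii$ of the $a$-th and $(a+1)$-st even lines satisfies
$$(x_a\psi_r-\psi_rx_{a+1})1_\ii=(\psi_rx_a-x_{a+1}\psi_r)1_\ii=1_\ii .$$

2) For $|r-s|>1$ we have $\psi_r\psi_s1_\ii=\pm\psi_s\psi_r1_\ii$, with the minus sign exactly when both crossings are odd.

\medskip
3) If $i_r=i_{r+1}$, then $\psi_r^21_\ii=0$. For a mixed crossing involving the $a$-th even line, $\psi_r^21_\ii=x_a1_\ii$.

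\medskip
4) The element $(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\ii$ equals $1_\ii$ if $i_ri_{r+1}i_{r+2}=212$, and is zero otherwise.

\medskip\noindent
The idempotents have bidegree $(0,0)$, and the other degrees are
\begin{center}
\begin{tabular}{l|cccc}
 & dot & even crossing & mixed crossing & odd crossing\\ \hline
cohomological & $0$ & $0$ & $0$ & $-1$\\
$q$-degree & $2$ & $-2$ & $1$ & $0$
\end{tabular}
\end{center}
The differential sends an odd crossing $\psi_r1_\ii$ to $1_\ii$ and kills the other generators. Note that $R(n,m)$ lies in nonpositive cohomological degrees. Every element of cohomological degree $0$ is therefore a cycle, and right multiplication by it commutes with $d$. Put $P_\ii=R(n,m)1_\ii$.

For weights $\nu=\nu'+\nu''$, juxtaposition of diagrams is a homomorphism of dg algebras $R(\nu')\otimes R(\nu'')\to R(\nu)$, where the tensor product has the usual Koszul signs. It sends $1$ to an idempotent $1_{\nu',\nu''}$. Induction is the derived tensor product with $R(\nu)1_{\nu',\nu''}$, and restriction is the functor $M\mapsto 1_{\nu',\nu''}M$. Let $K_0(R)=\bigoplus_\nu K_0(R(\nu))$.

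\medskip\noindent
{\bf Theorem} (Khovanov \cite{Kh}). \emph{Induction and restriction define a multiplication and a comultiplication on $K_0(R)$, and there is an isomorphism of twisted $\Z[q,q^{-1}]$-bialgebras
$$\gamma:U^+_\Z\lra K_0(R)$$
with $\gamma(E_\ii)=[P_\ii]$ and $\gamma(E_2^{(m)})=[P_{(m)}]$. It maps the weight $(n,m)$ part of $U_\Z^+$ onto $K_0(R(n,m))$.}

\medskip
We begin with the diagram basis of \cite{Kh}, which we derive from the basis of the nilHecke algebra. The signs are supplied by a Clifford algebra, as in Schur's construction of the double cover of $S_n$; see \cite{KW} for this device in the setting of Hecke algebras. Choose any reduced word for each $w\in S_{n+m}$, and let $\psi_w$ be the corresponding product of crossings.

\begin{lemma}\label{lem-basis}
The elements $x_1^{k_1}\cdots x_m^{k_m}\psi_w1_\ii$ are a basis of $R(n,m)$. A diagram with $k$ crossings is a combination of basis elements with $\ell(w)\le k$.
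\end{lemma}

\begin{proof}
Modulo diagrams with fewer crossings, dots slide to the top, braid moves hold up to sign, and $\psi_r^2=0$. Braid moves connect any two reduced words for a permutation, and they turn any nonreduced word into one with two equal adjacent letters. Induction on $k$ gives the second claim, and with it the spanning.

Let $C$ be the Clifford algebra of the form $\sum t_a^2-\sum t_at_{a+1}$ in $n-1$ variables, with $C=\Bbbk$ for $n\le1$. It is nonzero in every characteristic. Its generators satisfy
$$c_a^2=1,\qquad c_ac_{a+1}+c_{a+1}c_a=-1,\qquad c_ac_b=-c_bc_a\quad(|a-b|>1),$$
whence $c_ac_{a+1}c_a=-c_a-c_{a+1}=c_{a+1}c_ac_{a+1}$. Form the tensor product $H_m\otimes H_n\otimes C$, without signs. Write $x_a,\partial_a$ for the generators of the first factor and put $\sigma_a=1\otimes\partial_a\otimes c_a$. To a diagram $X$ assign the product $\phi(X)$, taken from top to bottom, of the following factors:
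\begin{itemize}
\item $x_a$ for a dot on the $a$-th even line;
\item $\partial_a$ for a crossing of the $a$-th and $(a+1)$-st even lines;
\item $\sigma_a$ for a crossing of the $a$-th and $(a+1)$-st odd lines;
\item $x_a$ for a mixed crossing in which the $a$-th even line goes up to the right, and $1$ if it goes up to the left.
\end{itemize}
Relations 1)--3) are visibly respected, and so is 4) for the labels $111$ and $222$. For the labels $112$, $121$, $211$, both triple crossings go to $x_a^k\sigma_b$, with $k=0,1,2$ respectively. For $122$, $221$, $212$, relation 4) becomes
$$\partial_a-\partial_a=0,\qquad x_ax_{a+1}\partial_a-\partial_ax_ax_{a+1}=0,\qquad \partial_ax_a-x_{a+1}\partial_a=1,$$
all of which hold in $H_m$. So $\phi$ is well defined on each $1_\jj R(n,m)1_\ii$.

A permutation $w$ taking $\ii$ to $\jj$ is determined by the permutations $u\in S_m$ and $v\in S_n$ that it induces on the even and the odd lines. No two lines of $\psi_w1_\ii$ cross twice, so
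$$\phi(\psi_w1_\ii)=\Big(\mu\,\partial_u+\sum_{\ell(u')<\ell(u)}g_{u'}\partial_{u'}\Big)\otimes\partial_v\otimes c,$$
with $\mu$ a monomial, the $g_{u'}$ polynomials and $c\in C$ invertible. Given polynomials $f_w$, not all zero, pick $w$ with $f_w\ne0$ and $\ell(u)$ maximal. The coefficient of $\partial_u\otimes\partial_v$ in $\phi(\sum f_w\psi_w1_\ii)$ is $f_w\mu\otimes c\ne0$. This proves independence.
\end{proof}

For $n=0$ the map $\phi$ is the isomorphism $R(0,m)\cong H_m$ by which $P_{(m)}$ is regarded as an $R(0,m)$-module.

\heading{Projective modules for basic sequences}
For a basic sequence $\bb$ of weight $(n,m)$, let $e_\bb$ be the idempotent obtained from $1_\bb$ by putting $e_m$ on the block of even lines. Set $Q_\bb=R(n,m)e_\bb\{m(1-m)/2\}$. Adding vertical odd lines to (\ref{eq-nil}) gives an isomorphism of dg modules
\begin{equation}\label{eq-PQ}
P_\bb\cong Q_\bb^{[m]!}.
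\end{equation}
The next lemma lifts the relations (\ref{eq-U}). The contraction is the one in \cite{Kh}, and the decomposition is the three-line computation of \cite[Proposition 2.13]{KL}, carried out in $R(1,2)$.

\begin{lemma}\label{lem-rel}
For all sequences $\ii,\jj$, the dg module $P_{\ii11\jj}$ is acyclic, and
$$P_{\ii212\jj}^{[2]}\cong P_{\ii122\jj}\oplus P_{\ii221\jj}.$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the crossing of the two displayed ones, so that $d\sigma=1_{\ii11\jj}$. For $y\in P_{\ii11\jj}$ of cohomological degree $|y|$, put $h(y)=(-1)^{|y|}y\sigma$. Then $dh+hd=1$.

Next let $\partial'=\psi_21_{122}$ and $\partial''=\psi_11_{221}$, so that $e_{122}=\partial'x_1$ and $e_{221}=\partial''x_1$. Both crossings satisfy $\partial x_1\partial=\partial=-\partial x_2\partial$. Put
$$u'=\psi_1e_{122},\qquad v'=\partial'\psi_1,\qquad u''=\psi_2e_{221},\qquad v''=-\partial''\psi_2 .$$
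Relations 3) and 4) give
$$v'u'=\partial'x_1\partial'x_1=e_{122},\qquad v''u''=-\partial''x_2\partial''x_1=e_{221},$$
$$u'v'+u''v''=(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)1_{212}=1_{212}.$$
Thus $u'v'$ and $u''v''$ are complementary idempotents in $1_{212}R(1,2)1_{212}$. Right multiplications by $u'$ and $u''$, which have bidegree $(0,1)$, identify the two corresponding summands of $P_{212}$ with $Q_{122}$ and $Q_{221}$. Take $[2]$ copies, apply (\ref{eq-PQ}), and add the vertical lines $\ii$ and $\jj$ on the two sides.
\end{proof}

Now fix a weight $(n,m)$. Write $A=R(n,m)$, and let $B$ be the set, possibly empty, of basic sequences of this weight. We verify the two hypotheses of Lemma~\ref{lem-K0}.

\begin{lemma}\label{lem-pos}
For $\bb,\cc\in B$ we have $\gdim e_\bb Ae_\cc\in\delta_{\bb,\cc}+q\Z[[q]]$.
\end{lemma}

\begin{proof}
A basis diagram in $1_\bb A1_\cc$ has at most $m(m-1)/2$ even crossings, so its $q$-degree is at least $-m(m-1)$. Equality means that every two even lines cross and that there are no dots or mixed crossings. Without mixed crossings we must have $\bb=\cc$, and then there are no odd crossings either, since $\bb$ does not contain $11$. This leaves only the diagram that reverses the block of even lines. Hence
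$$\gdim 1_\bb A1_\cc\in q^{-m(m-1)}(\delta_{\bb,\cc}+q\Z[[q]]).$$
Forgetting the differential, $1_\bb A1_\cc$ is the graded space of module maps $P_\bb\to P_\cc$, and $e_\bb Ae_\cc$ is that of module maps $Q_\bb\to Q_\cc$. Since $[m]!$ is invariant under $q\mapsto q^{-1}$, (\ref{eq-PQ}) gives
$$\gdim 1_\bb A1_\cc=([m]!)^2\gdim e_\bb Ae_\cc .$$
It remains to divide by $([m]!)^2\in q^{-m(m-1)}(1+q\Z[q])$.
\end{proof}

\begin{lemma}\label{lem-gen}
In $D(A)$, the module $A$ is a direct summand of a finite direct sum of modules $Q_\bb\{j\}$ with $\bb\in B$.
\end{lemma}

\begin{proof}
Forget the differential for the moment. Let $N$ be the quotient of $A$ by the two-sided ideal generated by those $1_\ii$ for which $\ii$ is basic or contains $11$. We claim that $N=0$.

By Lemma~\ref{lem-basis}, $f(\ii)=\gdim 1_\ii N$ is a Laurent series in $q$. Since $1_\ii N$ is the graded space of module maps $P_\ii\to N$, the definition of $N$ and Lemma~\ref{lem-rel} give
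$$f(\ii11\jj)=0,\qquad [2]f(\ii212\jj)=f(\ii122\jj)+f(\ii221\jj).$$
So $E_\ii\mapsto f(\ii)$ is a well-defined $\Q(q)$-linear map from the weight $(n,m)$ part of $U_q^+$ to $\Q((q))$. It vanishes on basic monomials, and by Lemma~\ref{lem-span} it is zero. Thus all $1_\ii N$ vanish, as claimed.

We can therefore write
$$1=\sum_k y_kz_k,\qquad y_k\in A1_{\ii_k},\quad z_k\in 1_{\ii_k}A,$$
where the sum is finite and each $\ii_k$ is basic or contains $11$. We may take $y_k$ and $z_k$ homogeneous of opposite bidegrees. Their cohomological degrees are nonpositive, hence zero. Let $j_k$ be the $q$-degree of $z_k$. Right multiplications by the $y_k$ and by the $z_k$ are then maps of dg modules
$$A\lra\bigoplus_kP_{\ii_k}\{j_k\}\lra A$$
whose composite is the identity. The summands for which $\ii_k$ contains $11$ vanish in $D(A)$ by Lemma~\ref{lem-rel}. The others are sums of shifts of the $Q_\bb$ by (\ref{eq-PQ}).
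\end{proof}

\heading{Putting the pieces together}
We now prove the theorem. By Lemmas~\ref{lem-K0}, \ref{lem-pos} and \ref{lem-gen}, the classes $[Q_\bb]$, over all basic $\bb$, are a $\Z[q,q^{-1}]$-basis of $K_0(R)$, and (\ref{eq-kunneth}) holds for any two of the algebras $R(\nu)$. In particular, $K_0(R)$ embeds in $K=\Q(q)\otimes_{\Z[q,q^{-1}]}K_0(R)$. By (\ref{eq-PQ}), the $[P_\bb]$ are a basis of $K$.

\medskip
{\it Multiplication.} Induction takes $P_\ii\otimes P_\jj$ to $P_{\ii\jj}$. Hence it preserves compact objects and defines a product with $[P_\ii][P_\jj]=[P_{\ii\jj}]$. This product is associative and unital, since the $[P_\ii]$ span $K$. By Lemma~\ref{lem-rel}, there is a weight-preserving algebra homomorphism
$$\gamma:U^+_q\lra K,\qquad \gamma(E_\ii)=[P_\ii].$$
It sends the spanning family $(E_\bb)$ of Lemma~\ref{lem-span} to a basis, so it is bijective.

By (\ref{eq-PQ}), $\gamma(E_\bb/[m]!)=[Q_\bb]$ for basic $\bb$ with $m$ twos. The elements $E_\bb/[m]!$ lie in $U^+_\Z$, so $\gamma(U^+_\Z)\supset K_0(R)$. They include the generators $E_1$ and $E_2^{(m)}$ of $U^+_\Z$, so $\gamma(U^+_\Z)\subset K_0(R)$. Thus $\gamma$ restricts to an algebra isomorphism $U^+_\Z\cong K_0(R)$, and $\gamma(E_2^{(m)})=[Q_{2^m}]=[P_{(m)}]$.

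\medskip
{\it Comultiplication.} We use the shuffle decomposition familiar from \cite[Section 2]{KL}, which the differential turns into a filtration. Fix $\ii$ of weight $\nu'+\nu''$. Let $S$ run over the sets of positions for which, in the notation of (\ref{eq-Delta}), $\ii'$ has weight $\nu'$. Let $w_S$ be the permutation that moves the positions in $S$ to the left, keeping the order within $S$ and within its complement. Put $\psi_S=\psi_{w_S}1_\ii$.

Each permutation occurring in the basis of $1_{\nu',\nu''}P_\ii$ factors uniquely as $(w'\times w'')w_S$, and the lengths add. If we choose reduced words accordingly, Lemma~\ref{lem-basis} gives a decomposition of bigraded $R(\nu')\otimes R(\nu'')$-modules
$$1_{\nu',\nu''}P_\ii=\bigoplus_S\,(P_{\ii'}\otimes P_{\ii''})\psi_S,$$
in which the summand for $S$ is a copy of $P_{\ii'}\otimes P_{\ii''}$ shifted by the bidegree of $\psi_S$. The element $d\psi_S$ is a combination of diagrams with fewer crossings than $\psi_S$. By Lemma~\ref{lem-basis}, it involves only summands $T$ with $\ell(w_T)<\ell(w_S)$. Ordering the summands by $\ell(w_S)$ therefore gives a finite filtration by dg submodules, whose subquotients are the shifted dg modules $P_{\ii'}\otimes P_{\ii''}$. So restriction preserves compact objects. By (\ref{eq-kunneth}), the sum over all $\nu',\nu''$ defines a map $\Delta:K_0(R)\to K_0(R)\otimes K_0(R)$.

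The diagram $\psi_S$ has one crossing for each pair $r<s$ with $r\notin S$ and $s\in S$. A shift by bidegree $(i,j)$ multiplies a class by $(-1)^iq^j$. By the table of degrees, an odd, mixed or even crossing contributes $-1$, $q$ or $q^{-2}$, which is $\lambda_{i_ri_s}$ in each case. Summing over all $S$, we get
$$\Delta[P_\ii]=\sum_S\lambda_S\,[P_{\ii'}]\otimes[P_{\ii''}].$$
Comparison with (\ref{eq-Delta}) shows that $\Delta\gamma=(\gamma\otimes\gamma)\Delta$ on monomials, hence on $U_q^+$, and hence on $U^+_\Z$. The theorem is proved. $\square$

\heading{Comparison with earlier proofs}
The proof in \cite{Kh} presents $R(1,m)$ as the quotient of a Khovanov--Lauda ring for $\mf{sl}(3)$ by an ideal contained in the Jacobson radical. It then uses the categorification theorem of \cite{KL} and the canonical basis of quantum $\mf{sl}(3)$ to decompose the modules $P_{2^k12^{m-k}}$. The cases $n=0$, $n=1$, $n=2$ and $n\ge3$ are treated separately. For $n=2$ one passes through a chain of four dg subrings and computes the cohomology of the last.

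Khovanov and Sussan \cite{KS} extend the theorem, with coefficients in $\Q(q)$, to $\mf{gl}(m|1)$. They determine the radical of a bilinear form with the help of a PBW basis, develop general results on Grothendieck groups of dg algebras, and adapt methods from Kleshchev's treatment of affine Hecke algebras.

In the present proof these steps are replaced by Lemmas~\ref{lem-K0}, \ref{lem-pos} and \ref{lem-gen}. The main saving is in Lemma~\ref{lem-gen}. The modules $P_\ii$ never have to be decomposed, because generation amounts to the vanishing of a graded dimension, and that can be checked over $\Q(q)$. Integrality then comes from positivity of the grading. No simple modules, radicals or results about $\mf{sl}(3)$ are used, and no cohomology ring is computed.

\heading{Perspectives}
Two statements that enter the proof in \cite{Kh} come out here as consequences. The elements $E_\bb/[m]!$ are a basis of $U^+_\Z$, since their images are a basis of $K_0(R)$. The dg algebra $R(n,m)$ is acyclic for $n\ge3$, since then $B$ is empty in Lemma~\ref{lem-gen}.

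The argument of Lemma~\ref{lem-gen} needs only a spanning set of monomials and lifts of the defining relations, so it may be of use in higher rank. Lemma~\ref{lem-pos}, on the other hand, relies on the even lines forming a single block, and an extension to $\mf{gl}(1|N)$ would need a substitute for it.

\heading{References}
\vspace{-0.45in}
\def\refname{}
\end{document}
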